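\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A completeness theorem for\\ parametrized $\diamondsuit$ principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\x{\mathbf{x}}
\newcommand\y{\mathbf{y}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Qcal{\mathcal{Q}}
\newcommand\Rcal{\mathcal{R}}
\newcommand\Dbb{\mathbb{D}}
\newcommand\bfrak{\mathfrak{b}}
\newcommand\dfrak{\mathfrak{d}}
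\newcommand\add{\operatorname{add}}
\newcommand\cof{\operatorname{cof}}
\newcommand\non{\operatorname{non}}
\newcommand\cov{\operatorname{cov}}
\newcommand\Gen{\operatorname{Gen}}
\newcommand\CH{\mathrm{CH}}
\newcommand\LD{\mathrm{LD}}
\newcommand\ZFC{\mathrm{ZFC}}
\newcommand\red{\trianglelefteq}
\newcommand\rest{\mathbin{\upharpoonright}}
\newcommand\ev[1]{\langle #1\rangle}
\renewcommand\diamond{\diamondsuit}

\begin{document}
\maketitle

\begin{abstract}
We show in $\ZFC$ that for every cardinal $\kappa\geq2$ one can force, without adding reals, that $\CH$ holds and that the Borel invariants whose $\diamond$-principles are true are exactly those whose ground model value is at most $\kappa$. This answers in full a question of Moore, Hru\v{s}\'ak and D\v{z}amonja. Assuming that Borel games of countable length are determined, we then characterize all implications between these principles: each one comes from a winning strategy in a reduction game, and every other implication fails in a model of $\CH$ with the same reals. As an application we find, in $\ZFC$, the 25 possible configurations of the $\diamond$-principles of Cicho\'n's diagram.
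\end{abstract}

\section{Introduction}

In \cite{MHD}, Moore, Hru\v{s}\'ak and D\v{z}amonja broke Jensen's $\diamond$ into a spectrum of guessing principles indexed by cardinal invariants of the continuum. A \emph{Borel invariant} is a triple $\x=(A,B,E)$, where $A$ and $B$ are nonempty Borel subsets of Polish spaces and $E\subseteq A\times B$ is a Borel relation such that every $a\in A$ is related to some $b\in B$ and no $b$ is related to every $a$. Its \emph{evaluation} $\ev\x$ is the least size of a set $B_0\subseteq B$ such that every $a\in A$ is related to a member of $B_0$. A map on $2^{<\omega_1}$ is called Borel if its restriction to each $2^\delta$ is. The principle attached to $\x$ reads:
\begin{description}
\item[$\diamond(\x)$] Each Borel $F:2^{<\omega_1}\to A$ admits a $g:\omega_1\to B$ such that, whenever $f\in2^{\omega_1}$, the relation $F(f\rest\delta)\mathrel{E}g(\delta)$ holds for stationarily many $\delta$.
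\end{description}
At the bottom of the spectrum is $\diamond(2,\neq)$, the Borel form of the weak diamond of Devlin and Shelah \cite{DS}, which follows from $\CH$. At the top is $\diamond(\mathbb R,=)$, which is $\diamond$ itself. The principles in between yield Suslin trees, Ostaszewski spaces, small maximal almost disjoint families and much else; see \cite{MHD} and, for a recent application of the method, \cite{BD}.

The basic structural problem is to decide which of these principles imply which. Since $\diamond(\x)$ implies $\ev\x\leq\omega_1$, two of them can often be separated by making one evaluation large. That says little about their power to guess, and it cannot be done under $\CH$. The following was therefore asked in \cite[Question 6.4]{MHD}.

\begin{question*}
Let $\x$ and $\y$ be Borel invariants for which $\ev\x<\ev\y$ is consistent. Must $\CH+\diamond(\x)+\neg\diamond(\y)$ be consistent?
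\end{question*}

A number of instances are known. Shelah \cite[VIII.4]{Sh} proved that $\CH$ does not imply $\diamond(3,=)$, and further results of this kind are in \cite[Section 8]{MHD}. The principles $\diamond(\non(\Ncal))$ and $\diamond(\non(\Mcal))$ are separated under $\CH$ in \cite[Theorem 6.2]{MHD}. Minami \cite{Mi1} treated other pairs from Cicho\'n's diagram (see also \cite{Mi2}). Mildenberger and Shelah \cite{MS} and Mildenberger \cite{Mil} obtained several of the principles in models where all Aronszajn trees are special. Our first theorem gives a positive answer for all pairs, and realizes any cut in the order of the evaluations in a single extension.

\begin{thm}\label{transfer}
Let $\kappa\geq2$ be a finite or infinite cardinal. There is a proper forcing which adds no reals and forces $\CH$ together with the following: for every Borel invariant $\x$, the principle $\diamond(\x)$ holds if and only if $\ev\x^V\leq\kappa$.
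\end{thm}

To answer the question, start from a model of $\ev\x<\ev\y$ and take $\kappa=\ev\x$.

Evaluations do not tell the whole story, however. In Section \ref{game:sec} we define a relation $\Y\red\x$ between a set of Borel invariants and a Borel invariant. It is a form of Borel Tukey reducibility in which one may consult the members of $\Y$ adaptively, along a countable ordinal. An elementary argument shows that if $\Y\red\x$, then $\diamond(\x)$ implies $\diamond(\y)$ for some $\y\in\Y$. Our second theorem says that this argument accounts for every implication. It uses the following hypothesis, which holds if there are uncountably many Woodin cardinals \cite[Chapter 2]{Ne}.
\begin{description}
\item[$\LD$] Every two player game of fixed countable length with moves in $2^\omega$ and Borel payoff is determined.
\end{description}

\begin{thm}\label{complete}
Assume $\LD$, and let $\X\neq\emptyset$ and $\Y$ be sets of Borel invariants. Exactly one of the following holds.
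\begin{enumerate}
\item $\Y\red\x$ for some $\x\in\X$.
\item Some proper forcing which adds no reals forces $\CH$, forces $\diamond(\x)$ for all $\x\in\X$, and forces $\neg\diamond(\y)$ for all $\y\in\Y$.
\end{enumerate}
\end{thm}

Thus $\CH$ creates no new implications between the principles, and a conjunction of them implies no principle that is not already implied by one of the conjuncts. For instance, although $\cof(\Mcal)=\max\{\dfrak,\non(\Mcal)\}$, the principles $\diamond(\dfrak)$ and $\diamond(\non(\Mcal))$ together do not imply $\diamond(\cof(\Mcal))$. This example needs no determinacy, because the theorem holds in $\ZFC$ when the members of $\Y$ are $\sigma$-directed in the sense of Section \ref{game:sec}.

The proofs draw on several earlier ideas. The forcing is a variant of Shelah's uniformization of ladder system colorings, and we use his theory of iterations which add no reals \cite{Sh}. Computing bounded generic filters by Borel functions from the moves of a game is the method of \cite{MS,Mil}. Games of countable length were applied to cardinal invariants by Zapletal \cite{Za}, and are implicit in the work of Ciesielski and Pawlikowski \cite{CP}. The new point is that the generic filters for our iteration can be parametrized by the outcomes of the very game which defines $\red$.

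Section \ref{game:sec} introduces the game and Section \ref{forcing:sec} the forcing. Section \ref{filters:sec} constructs the parametrization, and Section \ref{finite:sec} adds a product argument which is needed when $\kappa$ is finite. The two theorems are proved in Section \ref{models:sec}, and Section \ref{cichon:sec} deals with Cicho\'n's diagram.

We write $\x=(A_\x,B_\x,E_\x)$ and assume, by applying Borel injections, that $A_\x,B_\x\subseteq2^\omega$. Borel objects are identified with their codes. We say that $a$ \emph{escapes} $b$ if $a\in A_\x$, $b\in B_\x$ and $(a,b)\notin E_\x$; the invariant will be clear from the context. So $\ev\x>\kappa$ means that any $\kappa$ elements of $B_\x$ are escaped by a single $a$. The length of a sequence $p$ is $|p|$, and stronger conditions are smaller. For each countable limit ordinal $\delta$ we fix an increasing cofinal sequence $\delta_n$ $(n\in\omega)$. A \emph{model} is a countable elementary submodel of $H(\theta)$ for a large regular $\theta$. A \emph{tower} is a continuous increasing sequence of models $N_i$ $(i\leq\alpha)$ with $\ev{N_j:j\leq i}\in N_{i+1}$ for $i<\alpha$.

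\section{A reduction game}\label{game:sec}

We begin with the relation $\red$ and the implications that it produces.

\begin{defn}
Let $\vec\y=\ev{\y_i:i<\alpha}$ be a sequence of Borel invariants, where $\alpha<\omega_1$. The game $\Gcal(\vec\y)$ has $\alpha$ rounds. In round $i$, Adam plays some $b_i\in B_{\y_i}$ and Eve replies with some $a_i\in A_{\y_i}$ which escapes $b_i$. The \emph{outcome} is the sequence $\vec a$ of Eve's moves, a point of $A_{\vec\y}=\prod_{i<\alpha}A_{\y_i}$. A player \emph{can ensure} $X\subseteq A_{\vec\y}$ if that player has a strategy all of whose outcomes lie in $X$.
\end{defn}

Strategies are not required to be definable. The rules are Borel and each player always has a legal move. Hence under $\LD$, if $X$ is Borel then either Adam can ensure $X$ or Eve can ensure its complement.

\begin{defn}
We write $\Y\red\x$ if there are a countable sequence $\vec\y$ of members of $\Y$ and a Borel map $\Psi:A_{\vec\y}\to A_\x$ such that, for every $b\in B_\x$, Adam can ensure $\{\vec a:\Psi(\vec a)\text{ escapes }b\}$ in $\Gcal(\vec\y)$. We write $\y\red\x$ for $\{\y\}\red\x$.
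\end{defn}

Recall that $\y$ is \emph{Borel Tukey below} $\x$ if there are Borel maps $\phi:A_\y\to A_\x$ and $\psi:B_\x\to B_\y$ such that $\phi(a)$ escapes $b$ whenever $a$ escapes $\psi(b)$.

\begin{prop}\label{basic}
\begin{enumerate}
\item If $\y$ is Borel Tukey below $\x$, then $\y\red\x$.
\item If $\Y\red\x$ and $\mathcal Z\red\y$ for all $\y\in\Y$, then $\mathcal Z\red\x$.
\item If $\Y\red\x$ and $\ev\y>\kappa$ for all $\y\in\Y$, then $\ev\x>\kappa$.
\item If $\ev\y=2$, then $\y\red\x$ for every $\x$.
\item $\Y\red\x$ passes up to extensions with the same reals, and down from $\sigma$-closed extensions.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), play one round. For (2), replace round $i$ by the game witnessing $\mathcal Z\red\y_i$, and compose the Borel maps and the strategies.

For (3), take $\kappa$ elements of $B_\x$ and a strategy of Adam for each. In each round let Eve escape all the moves which these strategies propose. The resulting $\vec a$ is an outcome of each strategy, so $\Psi(\vec a)$ escapes all the given elements.

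For (4), fix $b^0,b^1\in B_\y$ such that nothing escapes both. If Adam plays one of them, then Eve's reply shows which one, in a Borel way. In $\omega$ rounds he can therefore spell out any element of $A_\x$.

For (5), a strategy is a function on countable sequences of reals, so it remains winning if no reals are added. If a $\sigma$-closed forcing adds a witness to $\Y\red\x$, then $\vec\y$ and $\Psi$ are in $V$. Given $b$, Adam plays in $V$ by building a decreasing sequence of conditions which decide the moves of a name for his strategy. A lower bound of the sequence shows that he wins.
\end{proof}

\begin{thm}\label{sound}
If $\Y\red\x$ and $\diamond(\x)$ holds, then $\diamond(\y)$ holds for some $\y\in\Y$.
\end{thm}

\begin{proof}
Let $\ev{\y_i:i<\alpha}$ and $\Psi$ witness $\Y\red\x$, and suppose that $F_i$ is a counterexample to $\diamond(\y_i)$ for each $i$. Use a bijection between $\omega_1$ and $\alpha\times\omega_1$ to view each $f\in2^{\omega_1}$ as a sequence $\ev{f_i:i<\alpha}$. For the club of $\delta$ which correspond to $\alpha\times\delta$, put
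\[F(f\rest\delta)=\Psi(\ev{F_i(f_i\rest\delta):i<\alpha}),\]
and let $F$ be constant on the other levels. Then $F$ is Borel.

Let $g:\omega_1\to B_\x$, and let $\sigma_\delta$ be Adam's strategy for $g(\delta)$. We choose $f_i$ and a club $C_i$ by recursion on $i$, so that for $\delta\in\bigcap_{j<i}C_j$ the sequence $\ev{F_j(f_j\rest\delta):j<i}$ consists of legal replies to $\sigma_\delta$. For such $\delta$ let $g_i(\delta)$ be the next move of $\sigma_\delta$, and define $g_i$ arbitrarily elsewhere. Choose $f_i$ and $C_i$ such that $F_i(f_i\rest\delta)$ escapes $g_i(\delta)$ for all $\delta\in C_i$. In the end $F(f\rest\delta)$ escapes $g(\delta)$ on a club. So $\diamond(\x)$ fails.
\end{proof}

\begin{remark}
The Devlin--Shelah theorem aside, the difficulty in comparing two principles usually lies in finding the strategy. As an example, $(\omega^\omega,\leq)\red(\omega^\omega,<^*)$. Given $b$, Adam plays $n\mapsto b(n+k)$ in round $k<\omega$, and we set $\Psi(\vec a)(m)=\max_{k\leq m}a_k(m-k)$. The converse reduction takes one round. Hence these two invariants, which are contrasted in \cite[Section 2]{MHD}, have equivalent Borel $\diamond$-principles.
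\end{remark}

\begin{defn}
An invariant $\y$ is \emph{$\sigma$-directed} if for every countable $B_0\subseteq B_\y$ there is a $b\in B_\y$ such that whatever escapes $b$ escapes all members of $B_0$. If $\ev\y$ is uncountable, let $\y_\sigma=(A_\y,B_\y^\omega,E)$, where $a\mathrel E\vec b$ means that $a\mathrel{E_\y}b_n$ for some $n$.
\end{defn}

Clearly $\y_\sigma$ is a $\sigma$-directed Borel invariant, $\ev{\y_\sigma}=\ev\y$, and $\y_\sigma\red\y$.

\section{Uniformizing iterations}\label{forcing:sec}

We next describe the forcing which destroys a potential guessing sequence. Let $\Dbb$ be the countable set of eventually zero elements of $2^\omega$. For $a\in2^\omega$, let $a|n\in\Dbb$ be $a\rest n$ followed by zeros.

\begin{defn}
Let $\y$ be a Borel invariant and $g:\omega_1\to B_\y$. The poset $\Qcal(\y,g)$ consists of all sequences $p$ of elements of $2^\omega$ of countable length such that, for every limit $\delta\leq|p|$, the limit $\lim_np(\delta_n)$ exists and escapes $g(\delta)$. It is ordered by extension.
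\end{defn}

A \emph{constraint on $[\alpha,\beta)$} is a partial function $e$ from $[\alpha,\beta)$ to $\Dbb$ such that $e\rest\gamma$ is finite for every $\gamma<\beta$.

\begin{lem}\label{onestep}
Let $p\in\Qcal=\Qcal(\y,g)$.
\begin{enumerate}
\item If $|p|\leq\beta<\omega_1$ and $e$ is a finite partial function from $[|p|,\beta)$ to $2^\omega$, then some condition of length $\beta$ extends $p\cup e$.
\item If $D\subseteq\Qcal$ is dense, there is a countable $\gamma>|p|$ such that, for each finite constraint $e$ on $[|p|,\gamma)$, some $q\in D$ with $|q|<\gamma$ extends $p\cup e$.
\item If $N$ is a model containing $\Qcal$ and $p$, $\delta=N\cap\omega_1$, and $e$ is a constraint on $[|p|,\delta)$, then there is a $t:\delta\to2^\omega$ extending $p\cup e$ whose proper initial segments form an $N$-generic filter.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) by induction on $\beta$. Successor steps are trivial. If $\beta>|p|$ is a limit, choose $a$ escaping $g(\beta)$ and enlarge $e$ by giving the value $a$ to each $\beta_n\geq|p|$ outside its domain. The enlarged function is finite below each $\gamma<\beta$, so we can extend $p$ to length $\beta$ in $\omega$ steps while obeying it. The union is a condition.

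Since $\Dbb$ is countable, (2) follows from (1) by closing off. For (3), meet the dense sets of $N$ one at a time, applying (2) inside $N$. At each step $\gamma<\delta$, so the relevant part of $e$ is finite and belongs to $N$.
\end{proof}

\begin{lem}\label{alphaproper}
$\Qcal(\y,g)$ is $\alpha$-proper for every $\alpha<\omega_1$.
\end{lem}

\begin{proof}
Let $N_i$ $(i\leq\alpha)$ be a tower with $\Qcal(\y,g)$ and $p$ in $N_0$, and put $\delta^i=N_i\cap\omega_1$. We show by induction on $\alpha$ that for every finite constraint $e$ on $[|p|,\delta^\alpha)$ there is a condition $q\supseteq p\cup e$ of length $\delta^\alpha$ such that, for each $i\leq\alpha$, the proper initial segments of $q\rest\delta^i$ form an $N_i$-generic filter.

Write $\delta=\delta^\alpha$ and choose $a$ escaping $g(\delta)$. Enlarge $e$ to a constraint with $e(\delta_n)=a|n$ for almost all $n$. Any sequence of length $\delta$ which extends $e$, and whose proper initial segments are conditions, is then a condition.

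If $\alpha=0$, use Lemma \ref{onestep}(3). If $\alpha=\beta+1$, apply the induction hypothesis to $e\rest\delta^\beta$, take the result in $N_\alpha$ by elementarity, and use Lemma \ref{onestep}(3). If $\alpha$ is a limit, apply the induction hypothesis successively to the blocks $[0,\alpha_0],(\alpha_0,\alpha_1],\dots$ of the tower. On each block only finitely much of $e$ is involved, and we take the resulting condition in the first model of the next block. The union is as required, since $N_\alpha=\bigcup_{i<\alpha}N_i$.
\end{proof}

\begin{defn}
A \emph{uniformizing iteration} is a countable support iteration $\Pcal=\ev{\Pcal_\xi,\dot\Qcal_\eta:\xi\leq\lambda,\ \eta<\lambda}$ with $\dot\Qcal_\eta=\Qcal(\y_\eta,\dot g_\eta)$, where $\ev{\y_\eta:\eta<\lambda}\in V$ and each $\y_\eta$ is a Borel invariant with $\ev{\y_\eta}\geq3$. The generic function added by $\dot\Qcal_\eta$ is denoted $f_\eta:\omega_1\to2^\omega$.
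\end{defn}

We need two results of Shelah. The first is the extension lemma for $\alpha$-properness (\cite[III.3 and V.3]{Sh}, \cite[Sections 2 and 5]{Ab}), which applies by Lemma \ref{alphaproper}.

\begin{lem}\label{extension}
Let $\Pcal$ be a uniformizing iteration, $\zeta\leq\xi\leq\lambda$ and $W\subseteq\Pcal_\xi$. Let $N_i$ $(i\leq\alpha)$ be a tower with $\Pcal,\zeta,\xi,\alpha\in N_0$. Suppose that $q\in\Pcal_\zeta$ is generic for every $N_i$ and forces that $s\rest\zeta\in\dot G$ for some $s\in W\cap N_0$. Then there is an $r\in\Pcal_\xi$ with $r\rest\zeta=q$ which is generic for every $N_i$ and forces that $\dot G$ meets $W$.
\end{lem}

To state the second, let $\psi$ be a formula. Given a model $N$, a poset $\Qcal\in N$, a condition $p\in\Qcal\cap N$ and a finitary relation $z$ on $N$, let $\mathcal A_z$ be the set of $N$-generic filters $H\subseteq\Qcal\cap N$ containing $p$ such that $\psi(z,H)$ holds in $(N\cup\mathcal P(N),\in,N,\Qcal,p)$. The formula defines a \emph{simple $2$-completeness system} if, for all $N,\Qcal,p$, any two of the sets $\mathcal A_z$ have a common element. A poset $\Qcal$ is \emph{complete} for the system if for all such $N$ and $p$ there is a $z$ such that every member of $\mathcal A_z$ has a lower bound in $\Qcal$.

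\begin{thm}[{\cite[V.5 and Theorem VIII.4.5]{Sh}}]\label{shelah}
A countable support iteration adds no reals if each iterand is forced to be $\alpha$-proper for all $\alpha<\omega_1$ and complete for a simple $2$-completeness system.
\end{thm}

\begin{lem}\label{nnr}
Uniformizing iterations are proper and add no countable sequences of elements of $V$.
\end{lem}

\begin{proof}
It is enough to check the completeness hypothesis. Attach the code of $\y$ to each condition of $\Qcal(\y,g)$, so that $\y$ can be read from the poset. Let $\psi(z,H)$ say the following:
\begin{quote}
if $\Qcal$ has the form $\Qcal(\y,g)$ with $\ev\y\geq3$, and $z$ codes a point $b\in B_\y$ and a cofinal set $C\subseteq N\cap\omega_1$ of order type $\omega$, then $\bigcup H$ converges along $C$ to a point which escapes $b$.
\end{quote}
This is expressible in the given structure, since every real is coded by a subset of $N$. Given two pairs $(b,C)$ and $(b',C')$, choose $a$ escaping both $b$ and $b'$. Apply Lemma \ref{onestep}(3) to the constraint which sends the $n$th element of $(C\cup C')\setminus|p|$ to $a|n$. The resulting filter lies in both of the corresponding sets $\mathcal A_z$. Finally, if $\delta=N\cap\omega_1$ and $z$ codes $g(\delta)$ and $\{\delta_n:n\in\omega\}$, then $\bigcup H$ is a condition for every $H\in\mathcal A_z$.
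\end{proof}

\section{Generic filters as outcomes of the game}\label{filters:sec}

Throughout this section $\Pcal$ is a uniformizing iteration of limit length $\lambda$, $M$ is a model containing $\Pcal$, and $\delta=M\cap\omega_1$. For $\xi\in M\cap(\lambda+1)$, let $\Gen_\xi$ be the set of $M$-generic filters on $M\cap\Pcal_\xi$. It is a Borel subset of $2^{M\cap\Pcal_\xi}$.

By Lemma \ref{nnr}, a filter $K\in\Gen_\xi$ decides every $\Pcal_\xi$-name in $M$ for a countable sequence of reals, and the value lies in $M$. We denote the value of a name $\dot s$ by $\dot s^K$. For $\eta\in M\cap\xi$, let $t^K_\eta:\delta\to2^\omega$ be the function which $K$ decides $\dot f_\eta\rest\delta$ to be.

\begin{lem}\label{determines}
Let $K\in\Gen_\xi$ and let $G\subseteq\Pcal$ be generic over $V$.
\begin{enumerate}
\item If $t^K_\eta\subseteq f_\eta$ for all $\eta\in M\cap\xi$, then $K\subseteq G$.
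\item If $\eta\in M\cap\xi$, $K\cap\Pcal_\eta\subseteq G$, and $\lim_nt^K_\eta(\delta_n)$ exists and escapes $g_\eta(\delta)$, then $t^K_\eta\in\Qcal_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
First note that a condition $s$ is in $G$ as soon as $s(\nu)^G\subseteq f_\nu$ for all $\nu$. Indeed, the iterands are separative, so any condition which forces all these inclusions extends $s$.

For (1) we show $K\cap\Pcal_\eta\subseteq G$ by induction on $\eta\in M\cap(\xi+1)$. If $s\in K\cap\Pcal_\eta$ and $\nu$ is in the support of $s$, then $\nu\in M\cap\eta$. The filter $K\cap\Pcal_\nu\subseteq G$ decides $s(\nu)$ to be an initial segment of $t^K_\nu\subseteq f_\nu$. Hence $s\in G$.

For (2), each proper initial segment of $t^K_\eta$ is forced into $\dot\Qcal_\eta$ by a member of $K\cap\Pcal_\eta$, and the hypothesis is the remaining requirement at $\delta$.
\end{proof}

The next lemma shows that the limits of the functions $t^K_\eta$ can be prescribed one after another.

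\begin{lem}\label{Gamma}
For $\zeta\leq\xi$ in $M\cap(\lambda+1)$ there is a Borel map $\Gamma_{\zeta\xi}$ as follows. Its arguments are a filter $H\in\Gen_\zeta$, a condition $p\in M\cap\Pcal_\xi$ with $p\rest\zeta\in H$, and a sequence $\vec a\in(2^\omega)^{M\cap[\zeta,\xi)}$. Its value is a filter $K\in\Gen_\xi$ such that
\begin{enumerate}
\item $p\in K$ and $K\cap\Pcal_\zeta=H$,
\item $\lim_nt^K_\eta(\delta_n)=a_\eta$ for all $\eta\in M\cap[\zeta,\xi)$, and
\item for $\eta\in M\cap[\zeta,\xi]$, the filter $K\cap\Pcal_\eta$ depends only on $H$, $p$ and $\vec a\rest\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\xi$, the case $\xi=\zeta$ being trivial. Fix an enumeration of $M$, and let $D_n$ $(n\in\omega)$ list the dense open subsets of $\Pcal_\xi$ which lie in $M$. Every choice below is of the first suitable element of $M$, which makes the construction Borel.

Suppose that $\xi=\eta+1$. After applying $\Gamma_{\zeta\eta}$ we may assume $\eta=\zeta$. Put
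\[D_n^H=\{r(\zeta)^H:r\in D_n\cap M,\ r\rest\zeta\in H\}.\]
Let $s_0=p(\zeta)^H$, and let $e(\delta_m)=a_\zeta|m$ for those $m$ with $\delta_m\geq|s_0|$. Given $s_n$, choose $s_{n+1}\supseteq s_n$ in $D_n^H$ which agrees with $e$ wherever both are defined. This is possible for the following reason. The set $\{r(\zeta):r\in D_n,\ r\rest\zeta\in\dot G\}$ is forced to be dense in $\dot\Qcal_\zeta$, so $H$ decides a witness $\gamma<\delta$ to Lemma \ref{onestep}(2) for this set and $s_n$. The restriction of $e$ to $[|s_n|,\gamma)$ is finite, hence in $M$, and so $H$ also decides a suitable extension. Now
\[K=\Big\{r\in M\cap\Pcal_\xi:r\rest\zeta\in H,\ r(\zeta)^H\subseteq\bigcup_ns_n\Big\}\]
is as required.

Suppose that $\xi$ is a limit. Fix $\zeta=\xi(0)<\xi(1)<\cdots$ in $M$ and cofinal in $M\cap\xi$. Start with $H_0=H$ and $p_0=p$. Given $H_n\in\Gen_{\xi(n)}$ containing $p_n\rest\xi(n)$, genericity gives a $p_{n+1}\leq p_n$ in $D_n\cap M$ with $p_{n+1}\rest\xi(n)\in H_n$. Put
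\[H_{n+1}=\Gamma_{\xi(n)\xi(n+1)}\big(H_n,\ p_{n+1}\rest\xi(n+1),\ \vec a\rest[\xi(n),\xi(n+1))\big).\]
Let $K$ be the filter generated by the $p_n$. It is $M$-generic. Its restriction to $\Pcal_{\xi(n)}$ is an $M$-generic filter contained in $H_n$, and so equals $H_n$. Now (1)--(3) follow from the induction hypothesis.
\end{proof}

Fix $\zeta\in M\cap\lambda$, $H\in\Gen_\zeta$, and $p\in M\cap\Pcal$ with $p\rest\zeta\in H$. Let
\[I=M\cap[\zeta,\lambda),\qquad\vec\y=\ev{\y_\eta:\eta\in I},\]
and index the rounds of $\Gcal(\vec\y)$ by $I$. For $\vec a\in A_{\vec\y}$ put $K(\vec a)=\Gamma_{\zeta\lambda}(H,p,\vec a)$ and $t_\eta(\vec a)=t_\eta^{K(\vec a)}$. Note that $t_\eta(\vec a)$ depends only on $\vec a\rest(\eta+1)$. If $q\in\Pcal_\zeta$ forces $H\subseteq\dot G$, define
\[S(q)=\{\vec a\in A_{\vec\y}:\text{some }r\leq q\text{ in }\Pcal\text{ forces }K(\vec a)\subseteq\dot G\}.\]
We will show that $S(q)$ is large in three different senses. The next lemma is the criterion for membership that we use.

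\begin{lem}\label{criterion}
Let $G\subseteq\Pcal$ be generic over $V$ with $q\in G$, and let $\vec a\in A_{\vec\y}$. Suppose that for each $\eta\in I$, the point $a_\eta$ escapes $g_\eta(\delta)$, and $t_\eta(\vec a)\subseteq f_\eta$ provided that $t_\eta(\vec a)\in\Qcal_\eta$. Then $\vec a\in S(q)$.
\end{lem}

\begin{proof}
We have $t_\eta(\vec a)\subseteq f_\eta$ for $\eta\in M\cap\zeta$, since $H\subseteq G$. If this holds below some $\eta\in I$, then the two parts of Lemma \ref{determines} give first $K(\vec a)\cap\Pcal_\eta\subseteq G$ and then $t_\eta(\vec a)\in\Qcal_\eta$, so it holds at $\eta$. Hence $K(\vec a)\subseteq G$, and some member of $G$ below $q$ forces this.
\end{proof}

\begin{lem}\label{Eve}
Every strategy $\tau$ for Eve in $\Gcal(\vec\y)$ has an outcome in $S(q)$.
\end{lem}

\begin{proof}
Let $\eta\in I$. In the extension by $\Pcal_\eta$, the sequence $\ev{g_\nu(\delta):\nu\in I,\ \nu\leq\eta}$ is defined and belongs to $V$. Treat it as a sequence of moves of Adam, and let $\ev{a_\nu:\nu\in I,\ \nu\leq\eta}$ be the replies of $\tau$. These replies determine $t_\eta(\vec a)$. Let $r(\eta)$ name $t_\eta(\vec a)$ if this is in $\Qcal_\eta$, and name the empty sequence otherwise. Put $r\rest\zeta=q$, and let $r$ be trivial elsewhere.

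If $G$ is generic and contains $r$, then the full sequence $\vec a$ is in $V$ by Lemma \ref{nnr} and is an outcome of $\tau$. Lemma \ref{criterion} applies to it.
\end{proof}

The proof of the next lemma follows Shelah's argument for countably complete systems \cite[V.7]{Sh}, with the tower built during the play.

\begin{lem}\label{Adam}
If $\y_\eta$ is $\sigma$-directed for each $\eta\in I$, then Adam can ensure $S(q)$.
\end{lem}

\begin{proof}
Let $\eta_i$ $(i\leq\rho)$ be the increasing enumeration of $I\cup\{\lambda\}$. Thus $\rho$ is a limit ordinal and $\eta_{i+1}=\eta_i+1$. Adam builds a tower $N_i$ $(i\leq\rho)$ as he plays. He puts $\Pcal,M,H,p,q$ and $\Gamma_{\zeta\lambda}$ in $N_0$, and he puts $\vec a\rest\eta_i$ in $N_{i+1}$. In round $\eta_i$ he plays a point $b$ such that whatever escapes $b$ escapes every member of $B_{\y_{\eta_i}}\cap N_{i+1}$.

Let $\vec a$ be an outcome, and put $K_i=K(\vec a)\cap\Pcal_{\eta_i}$. By Lemma \ref{Gamma}(3), $K_i\in N_{i+1}$ for $i<\rho$. Call $r\in\Pcal_{\eta_i}$ \emph{good at $i$} if it forces $K_i\subseteq\dot G$ and is generic for $N_l$ whenever $i<l\leq\rho$. By Lemma \ref{extension}, some extension of $q$ is good at $0$. It therefore suffices to prove, by induction on $j\leq\rho$:
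\begin{quote}
if $i\leq j$ and $r$ is good at $i$, then there is an $r'$ which is good at $j$ and satisfies $r'\rest\eta_i=r$.
\end{quote}
Assume $i<j$. We first find an $s\in\Pcal_{\eta_j}$ with $s\rest\eta_i=r$ which forces $K_j\subseteq\dot G$.

If $j=l+1$, extend $r$ by the induction hypothesis to some $r^*$ which is good at $l$. As $r^*$ is generic for $N_{l+1}$ and no reals are added, $r^*$ forces $\dot g_{\eta_l}(\delta)\in N_{l+1}$. So it forces that $a_{\eta_l}$ escapes $\dot g_{\eta_l}(\delta)$. By Lemma \ref{determines} we may take $s$ to be $r^*$ followed by $t_{\eta_l}(\vec a)$.

If $j$ is a limit, choose $i=j(0)<j(1)<\cdots$ converging to $j$. The induction hypothesis gives conditions $r_n$, good at $j(n)$, with $r_0=r$ and $r_{n+1}\rest\eta_{j(n)}=r_n$. Their union $s$ forces $t_\eta(\vec a)\subseteq\dot f_\eta$ for all $\eta\in M\cap\eta_j$. By Lemma \ref{determines}(1) it forces $K_j\subseteq\dot G$.

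If $j=\rho$, take $r'=s$. Otherwise let $W\in N_{j+1}$ be the set of conditions in $\Pcal_{\eta_j}$ which force $K_j\subseteq\dot G$. As $s$ shows, $r$ forces that some member of $W$ has its restriction to $\eta_i$ in $\dot G$. Since $r$ is generic for $N_{j+1}$, it forces that there is such a member in $N_{j+1}$. Lemma \ref{extension}, applied to the tower $N_l$ $(j<l\leq\rho)$, now gives $r'$.
\end{proof}

\section{Finite products}\label{finite:sec}

The third largeness property concerns finitely many conditions at once. We keep the notation of the last section.

\begin{lem}\label{intersect}
Let $k<\omega$ and suppose that $\ev{\y_\eta}>k$ for all $\eta\in I$. If each of $q_0,\dots,q_{k-1}\in\Pcal_\zeta$ forces $H\subseteq\dot G$, then $\bigcap_{i<k}S(q_i)\neq\emptyset$.
\end{lem}

The plan is to run $k$ copies of $\Pcal$ side by side. For this we must show that the product $\Pcal^k$ is equivalent to an iteration in which the copies are interleaved.

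View the generic functions of $\Pcal_\xi$ as a single function $\vec f:\xi\times\omega_1\to2^\omega$. A \emph{pattern on $\xi$} is a countable partial function $u\in V$ from $\xi\times\omega_1$ to $2^\omega$. Let $U(\Pcal_\xi)$ be the set of patterns $u$ such that some condition in $\Pcal_\xi$ forces $u\subseteq\vec f$, ordered by extension.

\begin{lem}\label{patterns}
The map which sends $u$ to the Boolean value of $u\subseteq\vec f$ is a dense embedding of $U(\Pcal_\xi)$ into the completion of $\Pcal_\xi$.
\end{lem}

\begin{proof}
The map preserves order. If the values of $u$ and $v$ are compatible, then $u\cup v\in U(\Pcal_\xi)$. For density, let $s\in\Pcal_\xi$ and take a model $N$ containing $\Pcal,\xi,s$. By Lemma \ref{nnr} there is an $N$-generic filter $K\ni s$ with a lower bound. The functions $t^K_\eta$ $(\eta\in N\cap\xi)$ form a pattern in $U(\Pcal_\xi)$, whose value is below $s$ by Lemma \ref{determines}(1).
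\end{proof}

In particular, $\vec f$ determines the generic filter. We call a function \emph{$\Pcal_\xi$-generic} if it arises from a filter on $\Pcal_\xi$ which is generic over $V$. By Lemma \ref{patterns}, this notion depends only on $U(\Pcal_\xi)$.

\begin{lem}\label{limit}
Let $\xi(0)<\xi(1)<\cdots$ converge to $\xi$, and let $u$ be a pattern on $\xi$. Suppose that some forcing $\mathcal S$ adds a function $\vec f\supseteq u$ whose restriction to $\xi(n)\times\omega_1$ is $\Pcal_{\xi(n)}$-generic for every $n$. Then $u\in U(\Pcal_\xi)$.
\end{lem}

\begin{proof}
Let $\dot G_0\subseteq\dot G_1\subseteq\cdots$ be $\mathcal S$-names for the corresponding filters. Call $s\in\Pcal_{\xi(n)}$ \emph{possible} if some condition in $\mathcal S$ forces $s\in\dot G_n$. Let $W_n$ be the open set of conditions all of whose extensions are possible. The conditions which are in $W_n$ or are impossible form a dense set, so $\dot G_n$ is forced to meet $W_n$. Each $s\in W_n$ forces that $\vec f$ extends the part of $u$ below $\xi(n)$, since an extension of $s$ which forced the opposite would be impossible.

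Moreover, each $s\in W_n$ forces in $\Pcal_{\xi(n)}$ that some $s^+\in W_{n+1}$ has $s^+\rest\xi(n)\in\dot G$. To see this, let $s'\leq s$, and take an $\mathcal S$-extension in which $s'\in G_n$. Then $G_{n+1}$ contains some $s^+\leq s'$ in $W_{n+1}$, and $s^+\rest\xi(n)$ is an extension of $s'$ which forces the statement.

Let $N$ be a model containing $\Pcal$ and the sequences of the $\xi(n)$ and the $W_n$. Start with an $N$-generic $r_0\in W_0$. Using the previous paragraph and Lemma \ref{extension} with $\alpha=0$, choose $N$-generic conditions $r_n\in\Pcal_{\xi(n)}$ such that $r_{n+1}\rest\xi(n)=r_n$ and $r_n$ forces that $\dot G$ meets $W_n$. Their union forces $u\subseteq\vec f$.
\end{proof}

For $k<\omega$, identify a partial function $u$ on $(k\cdot\xi)\times\omega_1$ with the $k$-tuple of functions $u^i(\eta,\nu)=u(k\cdot\eta+i,\nu)$.

\begin{lem}\label{product}
There is a uniformizing iteration $\Rcal$ of length $k\cdot\lambda$ with the following properties.
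\begin{enumerate}
\item $U(\Rcal_{k\cdot\xi})=U(\Pcal_\xi)^k$ for all $\xi\leq\lambda$. Hence $\Rcal_{k\cdot\xi}$ adds mutually generic filters $G^i_\xi\subseteq\Pcal_\xi$ for $i<k$.
\item The iterand at $k\cdot\eta+i$ is $\Qcal(\y_\eta,g^i_\eta)$, where $g^i_\eta$ is the value of $\dot g_\eta$ under $G^i_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
We define $\Rcal$ by (2) and verify (1) by induction. Suppose that (1) holds at $\xi$, so that the next $k$ iterands are defined. By Lemma \ref{nnr}, $\Rcal_{k\cdot(\xi+1)}$ adds no reals. So $\Qcal(\y_\xi,g^i_\xi)$ is the same poset at stage $k\cdot\xi+i$ as in $V[G^i_\xi]$. Therefore $\Rcal_{k\cdot(\xi+1)}$ and $(\Pcal_{\xi+1})^k$ have the same generic functions, which gives (1) at $\xi+1$.

At a limit $\xi$ of uncountable cofinality, every pattern is bounded and there is nothing to prove. Let $\xi$ have countable cofinality. If $u\in U(\Rcal_{k\cdot\xi})$, force with $\Rcal_{k\cdot\xi}$ to get $\vec f\supseteq u$. By the induction hypothesis, the restriction of each component of $\vec f$ to each $\eta<\xi$ is $\Pcal_\eta$-generic. Lemma \ref{limit} gives $u^i\in U(\Pcal_\xi)$. Conversely, if every $u^i$ is in $U(\Pcal_\xi)$, force with $(\Pcal_\xi)^k$ to get functions extending them, and interleave these. The restriction of the result to $k\cdot\eta$ is $\Rcal_{k\cdot\eta}$-generic for each $\eta<\xi$. Lemma \ref{limit}, applied to $\Rcal$, gives $u\in U(\Rcal_{k\cdot\xi})$.
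\end{proof}

\begin{proof}[Proof of Lemma \ref{intersect}]
For $\eta\in I$, fix in $V$ a function $c_\eta$ which assigns to each $k$-tuple from $B_{\y_\eta}$ a point escaping all its entries. In the extension by $\Rcal_{k\cdot\eta}$ the points
\[a_\nu=c_\nu\big(g^0_\nu(\delta),\dots,g^{k-1}_\nu(\delta)\big)\qquad(\nu\in I,\ \nu\leq\eta)\]
are defined, and they determine $t_\eta(\vec a)$.

Define $r\in\Rcal$ as follows. Its restriction to $k\cdot\zeta$ forces $q_i\in\dot G^i_\zeta$ for all $i<k$. For $\eta\in I$, the coordinate $r(k\cdot\eta+i)$ names $t_\eta(\vec a)$ if this is in $\Qcal(\y_\eta,g^i_\eta)$, and names the empty sequence otherwise. The other coordinates are trivial. In an extension by a generic filter containing $r$, the sequence $\vec a$ belongs to $V$. Lemma \ref{criterion}, applied to $G^i_\lambda$, shows that $\vec a\in S(q_i)$ for each $i$.
\end{proof}

\section{The models}\label{models:sec}

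Both theorems of the introduction are consequences of the following one. The hypotheses in its three clauses are evaluated in the ground model.

\begin{thm}\label{main}
Let $\Y$ be a set of Borel invariants, each with evaluation at least $3$. There is a proper forcing which adds no reals, forces $\CH$, and has the following effect on every Borel invariant $\x$.
\begin{enumerate}
\item If $\Y\red\x$, it forces $\neg\diamond(\x)$.
\item If $\Y\not\red\x$, and either $\LD$ holds or all members of $\Y$ are $\sigma$-directed, it forces $\diamond(\x)$.
\item If $\ev\x$ is finite and $\ev\x<\ev\y$ for all $\y\in\Y$, it forces $\diamond(\x)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\Y$ is empty then $\Y\red\x$ never holds, and we force $\diamond$ with countable conditions. So assume $\Y\neq\emptyset$. A preliminary $\sigma$-closed forcing arranges $\CH$ and $2^{\omega_1}=\omega_2$. It changes none of the hypotheses, by Proposition \ref{basic}(5) and because it adds no reals. We call the resulting model $V$.

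Under $\CH$, a countable support iteration of length $\omega_2$ of proper posets of size $\omega_1$ is $\omega_2$-c.c., and its proper initial segments have dense subsets of size $\omega_1$ \cite[Section 2]{Ab}. So the usual bookkeeping gives a uniformizing iteration $\Pcal$ of length $\omega_2$, with every $\y_\eta$ in $\Y$, such that every pair $(\y,g)$ in the final model with $\y\in\Y$ and $g:\omega_1\to B_\y$ occurs as some $(\y_\eta,g_\eta)$. By Lemma \ref{nnr}, $\Pcal$ is proper, adds no reals and preserves $\CH$.

To prove (1), let $\y\in\Y$. If $0<\delta=\omega\cdot\delta$, read $t\in2^\delta$ as the sequence $t':\delta\to2^\omega$ given by $t'(\nu)(n)=t(\omega\cdot\nu+n)$. Put $F(t)=\lim_nt'(\delta_n)$ if this limit exists and lies in $A_\y$, and let $F$ take a fixed value in all other cases. This map is Borel. If $(\y,g)=(\y_\eta,g_\eta)$ and $f\in2^{\omega_1}$ codes $f_\eta$, then $F(f\rest\delta)$ escapes $g(\delta)$ on a club. Thus $\diamond(\y)$ fails for all $\y\in\Y$. Now (1) follows from Proposition \ref{basic}(5) and Theorem \ref{sound}.

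Suppose next that $\x$ satisfies the hypothesis of (2) or of (3), and let $\dot F$ name a Borel map from $2^{<\omega_1}$ to $A_\x$. By the chain condition there is a $\beta<\omega_2$ such that the sequence of codes of $\dot F$ has a $\Pcal_\beta$-name. In the extension, let $w(\delta)=f_\beta(\delta)$ if this is in $B_\x$, and let $w(\delta)$ be a fixed element of $B_\x$ otherwise. We claim that $w$ is a guessing sequence for $F$.

Let $p\in\Pcal$, let $\dot h$ name an element of $2^{\omega_1}$, and let $\dot C$ name a club. Take a model $M$ containing all these objects, and put $\delta=M\cap\omega_1$. Choose an $M$-generic $q\leq p\rest\beta$ in $\Pcal_\beta$ which decides $\dot G\cap M$ to be some $H_0\in\Gen_\beta$, decides $\dot g_\beta(\delta)$, and decides a code for $\dot F\rest2^\delta$. Let $F_\delta\in V$ be the map with this code. Choose $a$ escaping the value of $\dot g_\beta(\delta)$, and put
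\[\zeta=\beta+1,\qquad H=\Gamma_{\beta\zeta}(H_0,p\rest\zeta,a),\qquad t=t^H_\beta.\]
By Lemma \ref{determines}(2), $q$ forces $t\in\dot\Qcal_\beta$. For $b\in B_\x$, let $q_b\in\Pcal_\zeta$ be $q$ followed by the condition $t\cup\{(\delta,b)\}$. Each $q_b$ forces $H\subseteq\dot G$ and $\dot w(\delta)=b$.

Define $\vec\y$, $K(\vec a)$ and $S(q_b)$ from $\zeta,H,p$ as in Section \ref{filters:sec}. Let $h(\vec a)\in2^\delta$ be the function which $K(\vec a)$ decides $\dot h\rest\delta$ to be, and put
\[\Psi(\vec a)=F_\delta(h(\vec a)).\]
Then $\Psi:A_{\vec\y}\to A_\x$ is a Borel map in $V$. It is enough to find $b$ and $\vec a$ with
\[\vec a\in S(q_b)\quad\text{and}\quad\Psi(\vec a)\mathrel{E_\x}b.\tag{$*$}\]
Indeed, a condition below $q_b$ which forces $K(\vec a)\subseteq\dot G$ then forces $p\in\dot G$, $\delta\in\dot C$ and $\dot F(\dot h\rest\delta)\mathrel{E_\x}\dot w(\delta)$.

Under the hypothesis of (2), the pair $\vec\y,\Psi$ does not witness $\Y\red\x$. So there is a $b\in B_\x$ such that Adam cannot ensure the Borel set
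\[X=\{\vec a:\Psi(\vec a)\text{ escapes }b\}.\]
If $\LD$ holds, then Eve can ensure the complement of $X$, and Lemma \ref{Eve} gives an $\vec a\in S(q_b)\setminus X$. If the members of $\Y$ are $\sigma$-directed, then Adam can ensure $S(q_b)$ by Lemma \ref{Adam}, so again $S(q_b)\not\subseteq X$. In both cases we have $(*)$.

Under the hypothesis of (3), let $b_0,\dots,b_{k-1}$ witness $\ev\x=k$. Lemma \ref{intersect} gives an $\vec a\in\bigcap_{i<k}S(q_{b_i})$. Since $\Psi(\vec a)$ is related to some $b_i$, we again have $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
If $\kappa$ is finite, let $\Y$ be the set of all Borel invariants with evaluation above $\kappa$, and use clauses (1) and (3) of Theorem \ref{main}.

If $\kappa$ is infinite, let $\Y$ be the set of all $\sigma$-directed Borel invariants with evaluation above $\kappa$. If $\ev\x>\kappa$, then $\x_\sigma\in\Y$ and so $\Y\red\x$. If $\ev\x\leq\kappa$, then $\Y\not\red\x$ by Proposition \ref{basic}(3). Now use clauses (1) and (2).
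\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
The alternatives exclude each other by Proposition \ref{basic}(5) and Theorem \ref{sound}. If the first one fails, then no member of $\Y$ has evaluation $2$, by Proposition \ref{basic}(4). Theorem \ref{main} then gives the second.
\end{proof}

With larger cardinals, the restriction to extensions with the same reals disappears.

\begin{cor}
Assume that there is a proper class of measurable Woodin cardinals. For sets $\X\neq\emptyset$ and $\Y$ of Borel invariants, the following are equivalent.
\begin{enumerate}
\item $\Y\red\x$ for some $\x\in\X$.
\item In every set forcing extension, $\bigwedge_{\x\in\X}\diamond(\x)$ implies $\bigvee_{\y\in\Y}\diamond(\y)$.
\item The same implication holds in every set forcing extension satisfying $\CH$.
\end{enumerate}
\end{cor}

\begin{proof}
Trivially (2) implies (3), and (3) implies (1) by Theorem \ref{complete}. For the remaining implication it suffices, by Theorem \ref{sound}, to show that a witness $\vec\y,\Psi$ to $\Y\red\x$ remains one in every extension.

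Suppose not. Since $\LD$ holds in the extension, there is a $b$ there such that Eve can ensure $\{\vec a:\Psi(\vec a)\mathrel{E_\x}b\}$. The existence of such a $b$ and such a strategy is a $\Sigma^2_1$ statement about a real of $V$. By Woodin's theorem \cite[Section 3.2]{La}, under our hypothesis a $\Sigma^2_1$ statement which can be forced holds in every set forcing extension satisfying $\CH$. So it holds after the $\sigma$-closed collapse of the continuum to $\omega_1$. But Adam's strategies from $V$ still win in that extension, a contradiction.
\end{proof}

\begin{question}
Does Theorem \ref{complete} hold without $\LD$ when the members of $\Y$ are not $\sigma$-directed?
\end{question}

\section{Cicho\'n's diagram}\label{cichon:sec}

We finish by determining, in $\ZFC$, how the ten principles of Cicho\'n's diagram can be configured. We use the Borel presentations of \cite[Section 4]{MHD}, in which the arrows of the diagram are Borel Tukey reductions \cite{Bl,PR}. In particular, $\Mcal$ is represented by the cofinal family of sets
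\[Z(c,J)=\{z\in2^\omega:z\rest J_n\neq c\rest J_n\text{ for almost all }n\},\]
where $c\in2^\omega$ and $J$ is a partition of $\omega$ into finite intervals.

It helps to spell out what escaping means. For $\cov(\Mcal)$, a real escapes a meager set by lying outside it. For $\non(\Mcal)$ and $\add(\Mcal)$, a meager set escapes a real, or a meager set, by containing it. For $\bfrak$, a function escapes another by eventually dominating it.

The first lemma recasts the Miller--Truss proof that $\add(\Mcal)=\min\{\bfrak,\cov(\Mcal)\}$.

\begin{lem}\label{addM}
$\{\cov(\Mcal),\bfrak\}\red\add(\Mcal)$.
\end{lem}

\begin{proof}
Given $Z(c_0,J)$, Adam first plays this set, and receives a real $c$ which agrees with $c_0$ on infinitely many of the $J_m$. He then plays a function $h$ such that each $[n,h(n))$ contains one of these intervals, and receives some $d>^*h$. Let $J'$ be the partition with endpoints $n_0=0$ and $n_{i+1}=\max\{d(n_i),n_i+1\}$, and put $\Psi(c,d)=Z(c,J')$. Almost every $J'_i$ contains a $J_m$ on which $c$ and $c_0$ agree. Hence $Z(c_0,J)\subseteq\Psi(c,d)$.
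\end{proof}

\begin{lem}\label{baire}
$\cov(\Mcal)\not\red\non(\Mcal)$.
\end{lem}

\begin{proof}
Let $\Psi:(2^\omega)^\alpha\to\Mcal$ be Borel. By the Kuratowski--Ulam theorem there is a $b$ for which $\{\vec a:b\notin\Psi(\vec a)\}$ is comeager. So it suffices to show, by induction on $\alpha$, that Eve can ensure $X\cap U$ whenever $X\subseteq(2^\omega)^\alpha$ is comeager and $U$ is a nonempty basic open set.

At a successor stage, she plays all rounds but the last so as to stay within $U$ and reach a point where the section of $X$ is comeager. Her last move can then be chosen to avoid Adam's meager set.

At a limit stage, let $X\supseteq\bigcap_nD_n$ with each $D_n$ dense open, and divide $\alpha$ into $\omega$ consecutive blocks. Eve keeps the sections of all the $D_m$ at the current position dense. She also keeps a commitment to a basic open set in the remaining coordinates, starting with $U$. Before block $n$ she shrinks the commitment into the section of $D_n$. By the Kuratowski--Ulam theorem, comeagerly many ways of filling the block leave all the sections dense. By the induction hypothesis she can reach one of them within her commitment. The outcome lies in $U$ and in every $D_n$.
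\end{proof}

\begin{thm}\label{cichon}
For a set $\X$ of entries of Cicho\'n's diagram, the following are equivalent, provided that $\ZFC$ is consistent.
\begin{enumerate}
\item It is consistent that $\X$ is the set of entries $\x$ for which $\diamond(\x)$ holds.
\item This is consistent with $\CH$.
\item $\X$ is closed downward in the diagram, and if it contains $\add(\Mcal)$ then it contains $\bfrak$ or $\cov(\Mcal)$.
\end{enumerate}
There are $25$ such sets.
\end{thm}

\begin{remark}
Several of these configurations were obtained by Minami \cite{Mi1}. The cardinals themselves admit only $23$ assignments of the values $\omega_1$ and $\omega_2$. The two extra configurations are those in which $\diamond(\dfrak)$ and $\diamond(\non(\Mcal))$ hold and $\diamond(\cof(\Mcal))$ fails.
\end{remark}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{sound} and Lemma \ref{addM}. Assume (3).

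Suppose first that $\X$ contains $\cof(\Mcal)$ if it contains both $\dfrak$ and $\non(\Mcal)$. For each of the $23$ sets of this kind there is a model in which the entries in $\X$ equal $\omega_1$ and the others equal $\omega_2$ \cite[Sections 7.5 and 7.6]{BJ}. Apply Theorem \ref{transfer} there with $\kappa=\omega_1$.

In the two remaining cases, the complement of $\X$ consists of $\cof(\Mcal)$, $\cof(\Ncal)$ and possibly $\non(\Ncal)$. The set $\X'=\X\setminus\{\non(\Mcal)\}$ is of the first kind. Work in a model where the entries in $\X'$ equal $\omega_1$ and the others equal $\omega_2$, and let $\Y$ consist of the invariants $\y_\sigma$ for entries $\y\notin\X$. Then $\Y\red\y$ for each such $\y$. By Proposition \ref{basic}(3), $\Y\not\red\x$ for $\x\in\X'$.

Each entry $\y\notin\X$ is Borel Tukey above $\cov(\Mcal)$, say by maps $\phi$ and $\psi$. It follows that $\cov(\Mcal)\red\y_\sigma$: given $\vec b$, Adam plays a meager set containing every $\psi(b_n)$, and $\phi$ is applied to Eve's reply. By Proposition \ref{basic}(2) and Lemma \ref{baire}, we get $\Y\not\red\non(\Mcal)$. The members of $\Y$ are $\sigma$-directed, so Theorem \ref{main} gives the required model of $\CH$.
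\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} U. Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Bl} A. Blass, \emph{Reductions between cardinal characteristics of the continuum}, Contemp. Math. 192 (1996), 31--49.

\bibitem{BD} W. Brian and A. Dow, \emph{A parametrized $\diamondsuit$ for the Laver property and nontrivial automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$}, arXiv:2601.19999.

\bibitem{CP} K. Ciesielski and J. Pawlikowski, \emph{The Covering Property Axiom, CPA}, Cambridge University Press, 2004.

\bibitem{DS} K. Devlin and S. Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. 29 (1978), 239--247.

\bibitem{La} P. Larson, \emph{The Stationary Tower}, American Mathematical Society, 2004.

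\bibitem{Mil} H. Mildenberger, \emph{Finding generic filters by playing games}, Arch. Math. Logic 49 (2010), 91--118.

\bibitem{MS} H. Mildenberger and S. Shelah, \emph{Specializing Aronszajn trees and preserving some weak diamonds}, J. Appl. Anal. 15 (2009), 47--78.

\bibitem{Mi1} H. Minami, \emph{Diamond principles in Cicho\'n's diagram}, Arch. Math. Logic 44 (2005), 513--526.

\bibitem{Mi2} H. Minami, \emph{Suslin forcing and parametrized diamond principles}, J. Symbolic Logic 73 (2008), 752--764.

\bibitem{MHD} J. T. Moore, M. Hru\v{s}\'ak and M. D\v{z}amonja, \emph{Parametrized $\diamondsuit$ principles}, Trans. Amer. Math. Soc. 356 (2004), 2281--2306; arXiv:math/0608641.

\bibitem{Ne} I. Neeman, \emph{The Determinacy of Long Games}, de Gruyter, 2004.

\bibitem{PR} J. Pawlikowski and I. Rec\l aw, \emph{Parametrized Cicho\'n's diagram and small sets}, Fund. Math. 147 (1995), 135--155.

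\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Za} J. Zapletal, \emph{Isolating cardinal invariants}, J. Math. Log. 3 (2003), 143--162.

\end{thebibliography}

\end{document}
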